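\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Boundedness for local sensing with unbounded motility]{A short proof of boundedness for a parabolic-elliptic chemotaxis model with local sensing and unbounded motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Lauren\c{c}ot proved that classical solutions to the parabolic-elliptic chemotaxis system with local sensing are global and bounded in any dimension when the motility is non-decreasing or unbounded at infinity. A short proof of this theorem is given. The signal is bounded by one application of the maximum principle. Its H\"older continuity and the boundedness of the density are then read off from the Neumann heat kernel, without energy estimates, iteration, or evolution operators.
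\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

Given a bounded domain $\Omega\subset\mathbb{R}^N$, $N\ge1$, with smooth boundary and outer unit normal $\mathbf{n}$, we study the problem
\begin{subequations}\label{ks}
\begin{align}
& \partial_t u=\Delta\big(u\gamma(v)\big), & (t,x)&\in(0,\infty)\times\Omega, \label{ks1}\\
& v-\Delta v=u, & (t,x)&\in(0,\infty)\times\Omega, \label{ks2}\\
& \nabla\big(u\gamma(v)\big)\cdot\mathbf{n}=\nabla v\cdot\mathbf{n}=0, & (t,x)&\in(0,\infty)\times\partial\Omega, \label{ks3}\\
& u(0)=u^{in}, & x&\in\Omega. \label{ks4}
\end{align}
\end{subequations}
It goes back to Keller \& Segel~\cite{KS1971} and describes cells of density $u$ whose motility $\gamma(v)$ depends on the local concentration $v$ of a signal that they produce. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and assume throughout that
\begin{equation}
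\gamma\in C^3((0,\infty)),\qquad \gamma>0, \label{hg}
\end{equation}
and
\begin{equation}
u^{in}\in C(\bar\Omega),\qquad u^{in}\ge0,\qquad m:=\|u^{in}\|_1>0. \label{hu}
\end{equation}

For $\gamma(s)=s^{-k}$ and suitable $k>0$, global bounded solutions to~\eqref{ks} are obtained in~\cite{AY2019} by energy methods. Fujie \& Jiang~\cite{FJ2020} found that $v$ solves a parabolic equation with a non-local source, see~\eqref{key} below, and can thus be estimated by comparison. They also showed that solutions may become unbounded in infinite time when $N=2$ and $\gamma(s)=e^{-s}$. Their identity leads to global existence in any dimension when $\gamma$ is bounded at infinity~\cite{JL2021}; see~\cite{FS2022,XJ2023} for the fully parabolic system. Motilities which are unbounded at infinity are treated by Jiang \& Lauren\c{c}ot in~\cite{JL2023}. The purpose of this note is to give a short proof of their main result, which reads as follows.

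\begin{theorem}\label{thm1}
Assume~\eqref{hg} and~\eqref{hu}. If $\gamma'\ge0$ on $(0,\infty)$, or if
\begin{equation}
\limsup_{s\to\infty}\gamma(s)=\infty, \label{unb}
\end{equation}
then~\eqref{ks} has a unique non-negative global classical solution
\begin{equation*}
u\in C\big([0,\infty)\times\bar\Omega\big)\cap C^{1,2}\big((0,\infty)\times\bar\Omega\big),\qquad v\in C^{1,2}\big((0,\infty)\times\bar\Omega\big).
\end{equation*}
It satisfies $\|u(t)\|_1=m$ for all $t\ge0$, and
\begin{equation*}
\sup_{t>0}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big)<\infty.
\end{equation*}
\end{theorem}

This is \cite[Theorem~1.1]{JL2023}, with continuous initial data allowed in place of data in $W^{1,\infty}(\Omega)$. The same estimates also give \cite[Corollary~1.2]{JL2023}.

\begin{corollary}\label{cor2}
Under the assumptions~\eqref{hg} and~\eqref{hu} alone, \eqref{ks} has a unique non-negative global classical solution, and $\|u(t)\|_1=m$ for all $t\ge0$.
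\end{corollary}

The proof in~\cite{JL2023} has two parts. First, $v$ is bounded by splitting $\gamma$ into monotone pieces, estimating the non-local source through a primitive of the decreasing piece, and comparing $v$ with the solution to an ordinary differential equation driven by $\|v\|_\infty$. This argument is taken up in~\cite{LJ2024}. Second, the bound is transferred from $v$ to $u$ by the method of~\cite{JL2021}. This requires a De~Giorgi-type H\"older estimate, $W^{2,p}$-estimates from Amann's theory of non-autonomous parabolic equations, and a bootstrap. A more direct bound on $u$ is obtained in~\cite{SJ2026}, but for a different system, with indirect signal production and non-increasing $\gamma$.

We keep the order of the estimates in~\cite{JL2021,JL2023} and replace the proof of each of them.
\begin{enumerate}
\item As in~\cite{JL2023}, we choose a level $s_*$ at which $\gamma$ is at least as large as at all lower values that $v$ can take. Until $v$ reaches $s_*$, the difference $s_*-v$ is a supersolution to a linear local equation, so it cannot vanish. No splitting of $\gamma$ is needed.
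\item Since $u\ge0$, the signal $v$ is a subsolution to one heat equation with constant diffusivity and a supersolution to another. The two heat kernels have a fixed amount of mass in common. Cancelling it bounds the H\"older seminorm of $v$ by a fraction of itself plus a constant.
\item Testing~\eqref{ks1} with the heat kernel, with the diffusivity frozen at one point, bounds $\sup u$ by half of itself plus a constant.
\end{enumerate}
Besides the maximum principle and basic linear elliptic theory, we use two results without proof: short-time solvability of~\eqref{ks}, and the Gaussian bounds for the heat kernel of the Neumann Laplacian.

The ideas behind the last two steps have a history. Bouton, Desvillettes \& Dietert~\cite{BDD2025}, following~\cite{CGV2019,FMT2020}, prove H\"older estimates for time-monotone solutions to $a\partial_tw-\Delta w=f$ with a rough coefficient $a$ by comparison with heat equations. Their work is the closest to step~(2). They iterate a local decay of oscillation, which is replaced here by one global inequality. Cancelling common mass is Doeblin's coupling argument, and the use of overlap and moment bounds for heat kernels goes back to Nash~\cite{Nash1958}. Step~(3) is the classical freezing of coefficients, applied directly to the equation for $u$.

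Section~\ref{sec2} collects the quoted results and some direct consequences. The three steps are carried out in Section~\ref{sec3}, which ends with the proofs of Theorem~\ref{thm1} and Corollary~\ref{cor2}.

%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}
%%%%%%%%%%%%%%%%

By a \emph{solution} on $[0,T_{\max})$ we mean a non-negative classical solution with the regularity stated in Theorem~\ref{thm1}, with $T_{\max}$ in place of $\infty$. Short-time solvability is provided by \cite[Theorem~2.1]{JL2021}, which rests on the fixed point argument of \cite[Lemma~3.1]{AY2019}.

\begin{proposition}\label{prop.loc}
Assume~\eqref{hg}, \eqref{hu}, and that $\gamma$ is bounded on $[1,\infty)$. There is $T_{\max}\in(0,\infty]$ such that~\eqref{ks} has a unique solution on $[0,T_{\max})$ and, if $T_{\max}<\infty$, then $\limsup_{t\nearrow T_{\max}}\|u(t)\|_\infty=\infty$.
\end{proposition}

Let $(P_t)_{t\ge0}$ be the Neumann heat semigroup on $\Omega$, let $p_t(x,y)$ be its kernel, and set $\dot p_t:=\partial_tp_t$. The kernel is smooth and symmetric, and $\int_\Omega p_t(x,y)\dd y=1$. For each $t_0>0$ there is $c_0=c_0(\Omega,t_0)\ge1$ such that
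\begin{equation}
\frac{1}{c_0t^{N/2}}\,e^{-c_0|x-y|^2/t}\le p_t(x,y)\le\frac{c_0}{t^{N/2}}\,e^{-|x-y|^2/(c_0t)},\qquad 0<t\le t_0,\quad x,y\in\bar\Omega. \label{gauss}
\end{equation}
See \cite[Theorem~3.2.9]{Da1989} for the upper bound, \cite{CK2015} for the lower bound, or \cite[Chapter~3]{GS2011} for both. We need two standard consequences of~\eqref{gauss}.

\begin{lemma}\label{lem.heat}
Let $0<\lambda\le\Lambda$. There are $C_0>0$ and $\delta\in(0,1)$, depending only on $\Omega$, $\lambda$, and $\Lambda$, such that, for $x,x'\in\bar\Omega$,
\begin{equation}
\int_\Omega\Big(1+\frac{|x-y|}{\sqrt t}\Big)\big(p_t+t|\dot p_t|\big)(x,y)\dd y\le C_0,\qquad 0<t\le2\Lambda, \label{mom}
\end{equation}
and, whenever $0<r\le1$, $|x-x'|\le r$, and $t,t'\in[\lambda r^2,2\Lambda r^2]$,
\begin{equation}
\int_\Omega\min\{p_t(x,y),p_{t'}(x',y)\}\dd y\ge\delta. \label{over}
\end{equation}
\end{lemma}

\begin{proof}
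We use~\eqref{gauss} with $t_0=4\Lambda$. On $\Omega\cap B_r(x)$, both kernels in~\eqref{over} are at least $r^{-N}/C$. This set has measure at least $r^N/C$, since $\partial\Omega$ is smooth, and~\eqref{over} follows.

For~\eqref{mom}, it suffices to check that $t|\dot p_t|$ also has a Gaussian upper bound. This is well known~\cite{Da1997}, and we recall a proof. The eigenfunction expansion of $p_t$, the inequality $\xi^2e^{-\xi}\le3e^{-\xi/2}$ for $\xi\ge0$, and the Cauchy--Schwarz inequality give
\begin{equation*}
t^2|\partial_t^2p_t(x,y)|\le3\sqrt{p_{t/2}(x,x)\,p_{t/2}(y,y)}\le Ct^{-N/2},\qquad 0<t\le4\Lambda.
\end{equation*}
For $t\le2\Lambda$ and $\varepsilon\in(0,1]$, Taylor's formula between $t$ and $(1+\varepsilon)t$ then yields
\begin{equation*}
t|\dot p_t(x,y)|\le Ct^{-N/2}\Big(\varepsilon^{-1}e^{-|x-y|^2/(2c_0t)}+\varepsilon\Big),
\end{equation*}
and we take $\varepsilon=e^{-|x-y|^2/(4c_0t)}$.
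\end{proof}

Let $\mathcal{A}:=I-\Delta$ with homogeneous Neumann boundary conditions. Its inverse $\mathcal{A}^{-1}=\int_0^\infty e^{-s}P_s\dd s$ preserves order and constants, and is bounded from $C(\bar\Omega)$ to $C^1(\bar\Omega)$.

Consider now any solution $(u,v)$ on $[0,T_{\max})$. Then $v=\mathcal{A}^{-1}[u]$ is continuous up to $t=0$, with $v(0)=v^{in}:=\mathcal{A}^{-1}[u^{in}]$. Integrating~\eqref{ks1} over $\Omega$ gives $\|u(t)\|_1=m$. Hence, as in~\cite{FWY2015},
\begin{equation}
v\ge v_*:=m\int_1^2e^{-s}\min_{\bar\Omega\times\bar\Omega}p_s\dd s>0\quad\text{in }[0,T_{\max})\times\bar\Omega. \label{low}
\end{equation}
Note that $v_*$ and $v^{in}$ do not depend on $\gamma$. Finally, applying $\mathcal{A}^{-1}$ to~\eqref{ks1} gives the identity of~\cite{FJ2020},
\begin{equation}
\partial_tv+u\gamma(v)=w,\qquad w:=\mathcal{A}^{-1}[u\gamma(v)]. \label{key}
\end{equation}
Since $u\ge0$ and $\mathcal{A}^{-1}$ preserves order,
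\begin{equation}
0\le w(t)\le\|\gamma(v(t))\|_\infty\,v(t),\qquad t\in[0,T_{\max}). \label{wb}
\end{equation}

%%%%%%%%%%%%%%%%
\section{Global existence and boundedness}\label{sec3}
%%%%%%%%%%%%%%%%

In Sections~\ref{sec3.1}--\ref{sec3.3} we assume only~\eqref{hg} and~\eqref{hu}, and $(u,v)$ is any solution to~\eqref{ks} on an interval $[0,T_{\max})$.

\subsection{$L^\infty$-estimate on $v$}\label{sec3.1}

\begin{lemma}\label{lem.v}
Suppose that
\begin{equation}
s_*>\|v^{in}\|_\infty\quad\text{and}\quad\gamma(s)\le\gamma(s_*)\ \text{ for all }s\in[v_*,s_*]. \label{rec}
\end{equation}
Then $v<s_*$ in $[0,T_{\max})\times\bar\Omega$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $T>0$ at which $\|v(T)\|_\infty=s_*$. In $(0,T]\times\bar\Omega$ we have $v_*\le v\le s_*$, so that $w\le\gamma(s_*)v$ by~\eqref{wb} and~\eqref{rec}. With $\ell:=s_*\max_{[v_*,s_*]}|\gamma'|$, it follows from~\eqref{ks2} and~\eqref{key} that
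\begin{equation*}
\partial_tv-\gamma(v)\Delta v=w-v\gamma(v)\le v\big(\gamma(s_*)-\gamma(v)\big)\le\ell(s_*-v).
\end{equation*}
Thus $z:=e^{\ell t}(s_*-v)$ satisfies $\partial_tz\ge\gamma(v)\Delta z$ and the Neumann boundary condition. The maximum principle gives $\min z(T)\ge\min z(0)>0$, a contradiction.
\end{proof}

\subsection{H\"older estimate on $v$}\label{sec3.2}

In this subsection and the next, we fix $T\in(0,T_{\max})$ and $M>0$ such that
\begin{equation}
v\le M\quad\text{in }[0,T]\times\bar\Omega. \label{vM}
\end{equation}
We set
\begin{equation*}
\lambda:=\min_{[v_*,M]}\gamma,\qquad\Lambda:=\max_{[v_*,M]}\gamma,\qquad L:=\max_{[v_*,M]}|\gamma'|,\qquad F:=\Lambda\max\{M,\|u^{in}\|_\infty\},
\end{equation*}
and take $C_0$ and $\delta$ from Lemma~\ref{lem.heat}. These constants depend on $M$ but not on $T$. To avoid a separate discussion of small times, we put $v(t):=v^{in}$ for $t<0$.

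\begin{lemma}\label{lem.sand}
For $-\infty<s\le t\le T$,
\begin{equation}
P_{\Lambda(t-s)}v(s)-F(t-s)\le v(t)\le P_{\lambda(t-s)}v(s)+F(t-s). \label{sand}
\end{equation}
\end{lemma}

\begin{proof}
For a constant $\kappa\in[\lambda,\Lambda]$, \eqref{ks2} and~\eqref{key} give
\begin{equation*}
\partial_tv-\kappa\Delta v=(w-\kappa v)+\big(\kappa-\gamma(v)\big)u\quad\text{in }(0,T]\times\Omega,
\end{equation*}
and $|w-\kappa v|\le F$ by~\eqref{wb}. Since $u\ge0$, we obtain
\begin{equation*}
\partial_tv-\lambda\Delta v\le F\qquad\text{and}\qquad\partial_tv-\Lambda\Delta v\ge-F.
\end{equation*}
The comparison principle now proves~\eqref{sand} for $s\ge0$. For $t\le0$, \eqref{sand} follows from
\begin{equation*}
\|P_\sigma v^{in}-v^{in}\|_\infty\le\sigma\|\Delta v^{in}\|_\infty=\sigma\|v^{in}-u^{in}\|_\infty\le\sigma\|u^{in}\|_\infty,\qquad\sigma\ge0.
\end{equation*}
For $s<0<t$, we combine the two cases by the semigroup property.
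\end{proof}

\begin{proposition}\label{prop.hol}
Set $C_1:=1+2C_0\sqrt{2\Lambda}$ and $\alpha:=\delta/(2C_1)\in(0,1)$. Then
\begin{equation}
|v(t,x)-v(t',x')|\le H\big(|t-t'|^{1/2}+|x-x'|\big)^\alpha,\qquad t,t'\le T,\quad x,x'\in\bar\Omega, \label{hol}
\end{equation}
with a constant $H\le8F/\delta+M$.
\end{proposition}

\begin{proof}
As $T<T_{\max}$, the function $u$ is bounded on $[0,T]\times\bar\Omega$. By~\eqref{ks2} and~\eqref{key}, $v$ is therefore bounded and Lipschitz continuous on $(-\infty,T]\times\bar\Omega$. So there is a smallest finite constant $H$ for which~\eqref{hol} holds, and we have to estimate it.

Take two distinct points $(t,x)$ and $(t',x')$, and put $r:=|t-t'|^{1/2}+|x-x'|$. If $r>1$, then $v(t,x)-v(t',x')\le Mr^\alpha$. If $r\le1$, set $s:=\min\{t,t'\}-r^2$, so that $t-s$ and $t'-s$ lie in $[r^2,2r^2]$, and introduce the probability densities
\begin{equation*}
f:=p_{\lambda(t-s)}(x,\cdot),\qquad g:=p_{\Lambda(t'-s)}(x',\cdot).
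\end{equation*}
The upper bound in~\eqref{sand} at $(t,x)$ and the lower bound at $(t',x')$ give
\begin{equation}
v(t,x)-v(t',x')\le J+4Fr^2,\qquad J:=\int_\Omega(f-g)(y)\,v(s,y)\dd y. \label{J}
\end{equation}
The functions $\tilde f:=(f-g)_+\le f$ and $\tilde g:=(g-f)_+\le g$ have the same integral $\mu=1-\int_\Omega\min\{f,g\}\dd y$. By~\eqref{over} and~\eqref{mom},
\begin{equation}
\mu\le1-\delta,\qquad\int_\Omega(\tilde f+\tilde g)(y)\,|y-x|\dd y\le C_1r. \label{mu}
\end{equation}
Moreover, since $\xi^\alpha\le1+\alpha\xi$ for $\xi\ge0$,
\begin{equation*}
v(s,y)-v(s,z)\le H|y-z|^\alpha\le Hr^\alpha\Big(1+\alpha\,\frac{|y-x|+|z-x|}{r}\Big),\qquad y,z\in\Omega.
\end{equation*}
We multiply this inequality by $\tilde f(y)\tilde g(z)$ and integrate over $\Omega\times\Omega$. As $\tilde f-\tilde g=f-g$, the left-hand side becomes $\mu J$, and~\eqref{mu} gives
\begin{equation*}
\mu J\le Hr^\alpha\mu\,(\mu+\alpha C_1)\le\mu\Big(1-\frac\delta2\Big)Hr^\alpha.
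\end{equation*}
Since $J=0$ when $\mu=0$, we have $J\le(1-\delta/2)Hr^\alpha$ in all cases. We insert this in~\eqref{J} and use $r^2\le r^\alpha$. The two points may be exchanged, so the minimality of $H$ implies
\begin{equation*}
H\le\max\Big\{M,\Big(1-\frac\delta2\Big)H+4F\Big\}.
\end{equation*}
Hence $H\le\max\{M,8F/\delta\}$.
\end{proof}

\subsection{$L^\infty$-estimate on $u$}\label{sec3.3}

\begin{proposition}\label{prop.u}
Under the assumption~\eqref{vM}, $u$ is bounded on $[0,T]\times\bar\Omega$ by a constant depending only on $\Omega$, $\gamma$, $m$, $\|u^{in}\|_\infty$, and $M$.
\end{proposition}

\begin{proof}
Let $K:=\max_{[0,T]\times\bar\Omega}u<\infty$. Fix $(t,x)\in(0,T]\times\bar\Omega$ and set $\kappa:=\gamma(v(t,x))\in[\lambda,\Lambda]$. For $\tau\in(0,1]$ to be chosen, define
\begin{equation*}
I(\sigma):=\int_\Omega p_{\kappa\sigma}(x,y)\,u(t-\sigma,y)\dd y,\qquad 0<\sigma\le h:=\min\{t,\tau\}.
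\end{equation*}
Then $I$ is continuous on $(0,h]$ and $I(\sigma)\to u(t,x)$ as $\sigma\to0$. Both $u\gamma(v)$ and $p_{\kappa\sigma}(x,\cdot)$ satisfy the Neumann boundary condition, so~\eqref{ks1} and Green's formula give
\begin{equation*}
I'(\sigma)=\int_\Omega\dot p_{\kappa\sigma}(x,y)\,\big[\kappa-\gamma(v(t-\sigma,y))\big]\,u(t-\sigma,y)\dd y,\qquad 0<\sigma<h.
\end{equation*}
By~\eqref{hol}, the bracket is at most $LH\sigma^{\alpha/2}(1+|x-y|/\sqrt\sigma)$ in absolute value. It then follows from~\eqref{mom} that
\begin{equation*}
|I'(\sigma)|\le C_2K\sigma^{\alpha/2-1},\qquad C_2:=\frac{(1+\sqrt\Lambda)\,C_0L}{\lambda}\Big(\frac{8F}{\delta}+M\Big).
\end{equation*}
We choose $\tau\in(0,1]$, depending only on $C_2$ and $\alpha$, such that $4C_2\tau^{\alpha/2}\le\alpha$. Integrating over $(0,h)$, we find
\begin{equation*}
u(t,x)\le I(h)+\frac K2.
\end{equation*}
If $h=t$, then $I(h)=(P_{\kappa t}u^{in})(x)\le\|u^{in}\|_\infty$. If $h=\tau$, then $I(h)\le c_0(\lambda\tau)^{-N/2}m$, by~\eqref{gauss} with $t_0=\Lambda$ and the conservation of mass. Taking the supremum over $(t,x)$, we conclude that
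\begin{equation*}
K\le2\max\big\{\|u^{in}\|_\infty,\ c_0(\lambda\tau)^{-N/2}m\big\}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of the main results}\label{sec3.4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
There is a level $s_*$ satisfying~\eqref{rec}. Indeed, if $\gamma'\ge0$, any $s_*>\|v^{in}\|_\infty$ will do. If~\eqref{unb} holds, we take the smallest $s_*>\|v^{in}\|_\infty$ at which $\gamma$ reaches the value $1+\max_{[v_*,\|v^{in}\|_\infty]}\gamma$.

Let $\tilde\gamma$ satisfy~\eqref{hg}, coincide with $\gamma$ on $(0,s_*]$, and be constant on $[s_*+1,\infty)$. Then~\eqref{rec} holds for both $\gamma$ and $\tilde\gamma$. By Lemma~\ref{lem.v}, every solution for either motility satisfies $v<s_*$, so the two problems have the same solutions. Proposition~\ref{prop.loc}, applied to $\tilde\gamma$, thus provides a unique solution to~\eqref{ks} on $[0,T_{\max})$, and $v<s_*$. By Proposition~\ref{prop.u} with $M=s_*$, the function $u$ is bounded on $[0,T]\times\bar\Omega$ by a constant independent of $T<T_{\max}$. Therefore $T_{\max}=\infty$, and $u$ and $v$ are bounded on $[0,\infty)\times\bar\Omega$. The conservation of mass was shown in Section~\ref{sec2}.
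\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
In view of Theorem~\ref{thm1}, we may assume that $\Lambda_0:=\sup_{[v_*,\infty)}\gamma$ is finite, so that Proposition~\ref{prop.loc} applies. As in~\cite{FJ2020}, \eqref{key} and~\eqref{wb} give $\partial_tv\le\Lambda_0v$. If $T_{\max}$ were finite, then~\eqref{vM} would hold for all $T<T_{\max}$ with $M=e^{\Lambda_0T_{\max}}\|v^{in}\|_\infty$. By Proposition~\ref{prop.u}, $u$ would be bounded on $[0,T_{\max})\times\bar\Omega$, contradicting Proposition~\ref{prop.loc}.
\end{proof}

%%%%%%%%%%%%%%%%
\end{document}
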